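\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\ud}{\mathrm d}
\newcommand{\Ue}{U^{\mathrm{ext}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Geodesic rays with non-minimal limit shapes]{Geodesic rays with non-minimal limit shapes and the boundary at infinity of the homogeneous $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study free-time minimizers of the $N$-body problem in $\R^d$, $d\ge2$, for a potential of degree $-\alpha$, $0<\alpha<2$. The known existence theorems with an arbitrary initial configuration require each parabolic cluster to approach a central configuration of least potential. We replace this hypothesis by a bound $\mu<1/4$ on a Hardy-type constant of the configuration, and we prove that no minimizer exists when $\mu>1/4$. For clusters that do not span $\R^d$, or have at most $d+1$ bodies, we obtain a necessary and sufficient condition on a single eigenvalue. In particular, an Euler configuration is reached from every initial configuration if it is non-spiraling, and from none otherwise. For small $\alpha$, all central configurations are reached. A planar four-body example shows that $\mu<1/4$ cannot be relaxed to $\mu\le1/4$ in general.

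We also classify the corresponding Busemann functions. A local minimum gives one point at infinity, while a nondegenerate saddle of index $k$ gives a $k$-parameter family. This describes the whole Busemann boundary of the three-body problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider $N\ge2$ point masses $m_1,\dots,m_N>0$ in $\R^d$, $d\ge2$, with potential
\[
U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|^\alpha},\qquad x_{ij}=x_i-x_j,\qquad 0<\alpha<2 .
\]
Let $\X=\{x\in\R^{dN}:\sum_i m_ix_i=0\}$ and $\Omega=\{x\in\X:U(x)<\infty\}$. Norms, gradients and Hessians on $\X$ refer to the mass inner product $\langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i$, so the equations of motion are
\begin{equation}\label{eq:N}
\ddot\gamma=\nabla U(\gamma).
\end{equation}
The action of a curve is $\A(\gamma)=\int\frac12\|\dot\gamma\|^2+U(\gamma)\,\ud t$. For $h\ge0$, let $\phi_h(x,y)$ be the infimum of $\A(\gamma)+hT$ over all curves joining $x$ to $y$, of any duration $T$. This is the distance of the Jacobi--Maupertuis metric at energy $h$. A \emph{ray} of energy $h$ is a curve on a half-line, usually $[1,+\infty)$, whose compact arcs all realize $\phi_h$. In other words, it is a free-time minimizer. Throughout,
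\[
\sigma=\frac2{2+\alpha},\qquad \kappa=2\sigma-1>0,\qquad \lambda=\sigma(1-\sigma)<\frac14 .
\]

A vector $a\in\X$ divides the bodies into \emph{clusters}, the classes of the relation $a_i=a_j$. We have an orthogonal splitting $\X=E\oplus\bigoplus_K\X_K$. Here $E$ consists of the vectors that are constant on each cluster, and $\X_K$ of those supported on the cluster $K$. We write $x^K$ for the component of $x$ in $\X_K$, and
\[
U=V+\Ue,\qquad V=\sum_KU_K,\qquad W=V+\frac\lambda2\|\cdot\|^2 ,
\]
where $U_K$ collects the pairs inside $K$ and $\Ue$ the pairs from different clusters.

\begin{defn}
A \emph{datum} is a pair $(a,b)$, where $a\in\X$ and $b$ is a critical point of $W$. Equivalently, $b=\sum_Kb^K$, where each $b^K$ is a central configuration of $K$, scaled so that $\nabla U_K(b^K)=-\lambda b^K$. A motion $\gamma$ \emph{has datum} $(a,b)$ if
\[
\gamma(t)=at+bt^\sigma+o(t^\sigma)\qquad\text{as }t\to+\infty .
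\]
\end{defn}

In Chazy's terminology \cite{Chazy}, such a motion is hyperbolic if $a\in\Omega$, parabolic if $a=0$, and hyperbolic-parabolic otherwise. Conditions on $b^K$ will always concern clusters with at least two bodies. We call $b^K$ \emph{minimal} if it minimizes $U_K$ on its sphere in $\X_K$.

For $\alpha=1$, Maderna and Venturelli constructed parabolic \cite{MV09} and hyperbolic \cite{MV20} motions from an arbitrary initial configuration. Polimeni and Terracini \cite{PT} obtained all three types by minimizing a renormalized action. Berti, Polimeni and Terracini \cite{BPT} extended this method to homogeneous potentials, assuming $\alpha>1/2$ in the hyperbolic-parabolic case. Wu recently removed that restriction.

\begin{thm}[Wu, 2026 \cite{Wu2}; see also \cite{PT,BPT}]\label{thm:old}
Let $(a,b)$ be a datum in which every $b^K$ is minimal. Then from every $x\in\X$ there issues a ray with datum $(a,b)$, and it satisfies $\gamma(t)=at+bt^\sigma+O(t^{\max\{1-\alpha,\,1-\sigma\}})$.
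\end{thm}

Much less is known without minimality, and the non-minimal hyperbolic-parabolic case is mentioned as an open problem in \cite{BPT25}. Under a spectral condition, Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT} construct parabolic solutions from distant initial configurations in a narrow cone. Maderna \cite{Mad13} calls a central configuration $b$ \emph{minimizing} if $bt^\sigma$ is a ray; minimal configurations have this property. The second variation gives a necessary condition for it, studied by Barutello and Secchi \cite{BS}. Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} ask whether Euler's configurations are minimizing, and which configurations are limits of rays in the Newtonian planar three-body problem. They exclude the Euler configurations whose masses are \emph{spiraling}. Their argument does not decide the other masses.

\subsection{Main results}
For a potential $U_K$, write
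\[
R_K(y,z)=U_K(y+z)-U_K(y)-\langle\nabla U_K(y),z\rangle ,
\]
and define $R$ from $U$ in the same way. We attach three numbers to $b^K$.
\begin{itemize}
\item $-\nu(b^K)$ is the least eigenvalue of $\nabla^2U_K(b^K)$ on $\X_K$.
\item $\mu(b^K)$ is the least number $\mu$ such that
\begin{equation}\label{eq:mu}
\int_0^\infty 2\mu\|\dot\psi\|^2+R_K(b^Kt^\sigma,\psi)\,\ud t\ge0
\end{equation}
for all $\psi\in H^1((0,\infty);\X_K)$ with compact support.
\item $\Lambda(b^K)$ is the maximum on the unit sphere of $\X_K$ of the quadratic form
\[
Q(z)=\alpha\sum_{i<j\in K}\frac{m_im_j}{|b_{ij}|^{\alpha+2}}\,|z_{ij}|^2 .
\]
Up to normalization, this is the extreme eigenvalue of the Wintner--Conley matrix \cite{AC}.
\end{itemize}
We shall see that $\lambda\le\nu\le\mu\le\Lambda$, that $\mu=\lambda$ for minimal configurations, and that $b^K$ is minimizing exactly when $\mu(b^K)\le1/4$. Our hypothesis is
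\begin{equation}\label{eq:A}\tag{A}
\text{for each cluster $K$,}\qquad \mu(b^K)<\tfrac14\quad\text{or}\quad\Lambda(b^K)\le\tfrac14 .
\end{equation}
Put $\nu=\max_K\nu(b^K)$, with $\nu=0$ if $a\in\Omega$. When $\nu\le1/4$, put $\theta=\frac12-\sqrt{\frac14-\nu}$.

\begin{thm}[Existence]\label{thm:ex}
Let $(a,b)$ satisfy \eqref{eq:A}. For every $x\in\X$ there is a ray $\gamma$ of energy $\|a\|^2/2$ with $\gamma(1)=x$, which is a collision-free solution of \eqref{eq:N} for $t>1$, and
\[
\gamma(t)=r_0(t)+O(t^\theta).
\]
Here $r_0$ is a finite sum of powers and logarithms that does not depend on $x$. If $a=0$ then $r_0=bt^\sigma$. In general, for some $\eps>0$,
\begin{equation}\label{eq:r0}
r_0(t)=at+bt^\sigma-g(t)\nabla\Ue(a)+O(t^{1-\alpha-\eps}),\qquad
g(t)=\begin{cases}\dfrac{t^{1-\alpha}}{\alpha(1-\alpha)},&\alpha\ne1,\\[2mm] \log t,&\alpha=1.\end{cases}
\end{equation}
\end{thm}

For minimal configurations $\theta=1-\sigma$, and we recover Theorem \ref{thm:old}.

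\begin{thm}[Necessity]\label{thm:nec}
Every ray has a datum $(a,b)$. Its energy is $\|a\|^2/2$, and $\mu(b^K)\le1/4$ for each cluster.
\end{thm}

For $\alpha=1$, the existence of the datum also follows from \cite{BM,WY}. Together, the two theorems give a complete answer in the following cases.

\begin{cor}\label{cor}
\begin{enumerate}
\item Suppose that for each cluster either $b^K$ does not span $\R^d$ or $|K|\le d+1$. This always holds if $N\le d+1$. Then the following are equivalent:
\begin{enumerate}
\item some ray has datum $(a,b)$;
\item from every $x\in\X$ there issues a ray with datum $(a,b)$;
\item $\Lambda(b^K)\le1/4$ for each cluster.
\end{enumerate}
\item There is $\alpha_0>0$, depending only on the masses and on $d$, such that for $\alpha\le\alpha_0$ every datum is attained by a ray from every $x\in\X$.
\end{enumerate}
\end{cor}

\begin{rem}
For an Euler configuration, $\Lambda\le1/4$ says that the exponents of the linearized equation are real, which is the non-spiraling condition. So (1) answers the two questions from \cite{MMS} recalled above, for all masses. For instance, for masses $(m,M,m)$ the eigenvectors $(-1,0,1)$ and $(1,-2m/M,1)$ of $Q$ give $\Lambda/\lambda=(M+2m)/(M+2^{-1-\alpha}m)$. If $\alpha=1$, the symmetric Euler configuration is thus reached by a ray from every $x$ when $M\ge55m/4$, and by no ray otherwise.
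\end{rem}

It is natural to expect that Theorem \ref{thm:ex} holds whenever each $b^K$ is minimizing. This is false.

\begin{thm}[The critical value]\label{thm:crit}
\begin{enumerate}
\item Let $a=0$ and let $b$ be a local minimum of $W$. A ray with datum $(0,b)$ issues from every $x\in\X$ if and only if $\mu(b)<1/4$.
\item Let $d=2$ and take masses $1,1,1,m$ with $m<1/21$. For some $\alpha\in(0,2)$, the equilateral triangle with $m$ at its center is a local minimum $b$ of $W$ with $\mu(b)=1/4$.
\end{enumerate}
\end{thm}

\subsection{The boundary at infinity}
The Busemann function of a ray $\gamma$ of energy $h$ is
\[
u_\gamma(x)=\lim_{t\to+\infty}\big[\phi_h(x,\gamma(t))-\phi_h(\gamma(1),\gamma(t))\big].
\]
By the \emph{boundary at infinity} we mean the set of these functions modulo constants. For $\alpha=1$, Maderna and Venturelli \cite{MV26} proved that each $a\in\Omega$ determines a single point of it. See \cite{PS,MMS,YZ} for the minimal parabolic case. In general one more coordinate is needed.

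Call $b$ \emph{tame} if each $b^K$ is either a local minimum of $W|_{\X_K}$, or a critical point whose Hessian has as kernel the tangent space to the $O(d)$-orbit. Let $F$ be the sum of the negative eigenspaces of $\nabla^2W(b)$. Lemma \ref{lem:ref} associates a path $r_v$ with each $v\in F$.

\begin{thm}\label{thm:bus}
Let $(a,b)$ satisfy \eqref{eq:A}, with $b$ tame.
\begin{enumerate}
\item Every solution with datum $(a,b)$ is a ray after some time, and it equals $r_v+O(t^\theta)$ for exactly one $v\in F$.
\item For every $v\in F$ and $x\in\X$, a ray of the form $r_v+O(t^\theta)$ issues from $x$.
\item Let $\gamma$ be a ray with datum $(a,b)$, and $\tilde\gamma$ any ray of the same energy. Then $u_{\tilde\gamma}-u_\gamma$ is constant if and only if $\tilde\gamma$ has the same $(a,b,v)$ as $\gamma$.
\end{enumerate}
\end{thm}

For minimal configurations, $F=\{0\}$ and (1) is due to Wu \cite{Wu2}.

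\begin{cor}\label{cor:3}
Let $N=3$. For $h>0$, the boundary at infinity is in bijection with the set of data with $\|a\|^2=2h$. For $h=0$, it consists of one point for each equilateral $b$, and a family parametrized by $\R^{d-1}$ for each collinear $b$ with $\Lambda(b)\le1/4$.
\end{cor}

Two questions remain open. When some $\mu(b^K)>1/4$ we exclude rays, but we do not decide whether non-minimizing solutions with that datum start from every $x$. When $\mu(b^K)=1/4<\Lambda(b^K)$, we decide existence only in the setting of Theorem \ref{thm:crit}.

\subsection{Outline of the paper}
Section \ref{s:var} contains the variational tools and the reference paths. Section \ref{s:ex} constructs the rays. We follow \cite{BDFT,PT,BPT} in controlling the action relative to a reference path by Hardy's inequality, but we need a different lower bound for the potential. Section \ref{s:as} proves the asymptotic estimates and completes Theorems \ref{thm:ex} and \ref{thm:nec}. Sections \ref{s:bus} and \ref{s:crit} prove Theorems \ref{thm:bus} and \ref{thm:crit}.

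\section{The variational setting}\label{s:var}

\subsection{Minimizers}
A curve is a \emph{minimizer} if each of its compact arcs minimizes $\A$ among curves with the same endpoints and the same duration.

\begin{thm}[Marchal \cite{Marchal}, Chenciner \cite{Chenciner}, Ferrario and Terracini \cite{FT}]\label{thm:M}
For $d\ge2$, a minimizer has no collisions in the interior of its time interval, and it solves \eqref{eq:N} there.
\end{thm}

The next lemma uses Marchal's averaging idea. Compare the estimates of the action potential in \cite{Mad12}.

\begin{lem}\label{lem:av}
There is a constant $C$ such that for every $\omega\in H^1([p,q];\X)$ there is $\xi\in H^1_0([p,q];\X)$ with $\|\xi(t)\|\le(q-p)^\sigma$ and
\[
\int_p^q\|\dot\xi\|^2+U(\omega+\xi)\,\ud t\le C(q-p)^\kappa .
\]
\end{lem}

\begin{proof}
Let $f(t)=\min\{t-p,q-t\}^\sigma$ and $\xi=f\zeta$, with $\zeta$ uniformly distributed in the unit ball of $\X$. Each $\zeta_{ij}$ has a bounded, compactly supported density on $\R^d$. Since $\alpha<d$, the mean of $|y+f\zeta_{ij}|^{-\alpha}$ is at most $Cf^{-\alpha}$, uniformly in $y\in\R^d$. As $\int_p^q\dot f^2+f^{-\alpha}\le C(q-p)^\kappa$, the estimate holds on average, hence for some $\zeta$.
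\end{proof}

Taking $\omega$ affine, we see that any $x,y\in\X$ are joined in time $T$ by a curve of action at most
\begin{equation}\label{eq:join}
\frac{\|x-y\|^2}{2T}+CT^\kappa .
\end{equation}
Minimizers with given endpoints therefore exist, by the direct method. If $\gamma$ is a minimizer on $[p,q]$ with mean velocity $w$, comparison with \eqref{eq:join} gives
\begin{equation}\label{eq:camp}
\int_p^q\tfrac12\|\dot\gamma-w\|^2+U(\gamma)\,\ud t\le C(q-p)^\kappa .
\end{equation}

\begin{lem}\label{lem:comp}
Let $V=\sum_KU_K$ for some partition, possibly the trivial one. Let $z_n$ be minimizers for the potentials $V+g_n(t,\cdot)$, on intervals exhausting an interval $I$. Assume that $g_n\ge0$, that $g_n\to0$ uniformly on compact subsets of $I\times\X$, and that $z_n$ is bounded in $H^1_{\rm loc}(I)$. Then a subsequence converges locally uniformly to a minimizer $z$ for $V$, and $V(z)<\infty$ in the interior of $I$.
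\end{lem}

\begin{proof}
Let $z$ be a weak and locally uniform limit, and let $\omega$ be a competitor for $z$ on $[p,q]$. Reparametrize $\omega$ affinely on $[p+\delta,q-\delta]$, and connect its ends to $z_n(p)$ and $z_n(q)$ using \eqref{eq:join}. This gives uniformly bounded competitors for $z_n$. Let $n\to\infty$ and then $\delta\to0$. By lower semicontinuity, the $V$-action of $z$ is at most that of $\omega$. Each $z^K$ is then a minimizer for $U_K$, and Theorem \ref{thm:M} applies to it.
\end{proof}

\begin{prop}\label{prop:ray}
Let $\gamma$ be a minimizer on a half-line. There is $a\in\X$ such that, for large $t$,
\begin{equation}\label{eq:dy}
\int_t^{2t}\|\dot\gamma-a\|^2+U(\gamma)\le Ct^\kappa,\qquad \|\gamma(t)-at\|\le Ct^\sigma .
\end{equation}
Moreover, $\gamma$ is a ray of energy $h$ if and only if $h=\|a\|^2/2$.
\end{prop}

\begin{proof}
Let $w(t)$ be the mean velocity on $[t,2t]$. By \eqref{eq:camp} on $[t,4t]$, we have $\|w(t')-w(t)\|\le Ct^{\sigma-1}$ for $t'\in[t,2t]$. Summing over dyadic intervals gives a limit $a$ with $\|w(t)-a\|\le Ct^{\sigma-1}$. The first estimate now follows from \eqref{eq:camp}. It gives $\int_t^{2t}\|\dot\gamma-a\|\le Ct^\sigma$, and hence the second.

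Fix $\delta\in\R$ and reparametrize $\gamma|_{[T,2T]}$ affinely so that its duration is $T-\delta$. The quantity $\A+h\cdot(\text{duration})$ changes by
\[
\frac{\delta}{T-\delta}\int_T^{2T}\tfrac12\|\dot\gamma\|^2-\frac\delta T\int_T^{2T}U(\gamma)-h\delta ,
\]
which tends to $\delta(\|a\|^2/2-h)$ as $T\to\infty$. For a ray of energy $h$, both signs of $\delta$ are allowed, so $h=\|a\|^2/2$.

Conversely, let $h=\|a\|^2/2$, and suppose that some arc of $\gamma$ is beaten by a curve whose duration is longer by $\delta\in\R$. Substitute this curve and make the above change with $T$ large. The result has the same endpoints and duration as an arc of $\gamma$, and smaller action. This is impossible.
\end{proof}

If $\gamma$ is a solution and $\psi$ has compact support, integration by parts gives
\begin{equation}\label{eq:exc}
\A(\gamma+\psi)-\A(\gamma)=\int\tfrac12\|\dot\psi\|^2+R(\gamma,\psi)\,\ud t .
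\end{equation}
Thus $b^Kt^\sigma$ is a minimizer for $U_K$, or equivalently a ray, exactly when $\mu(b^K)\le1/4$.

\subsection{The three constants}
We use Hardy's inequality $\int_0^\infty t^{-2}\|\psi\|^2\le4\int_0^\infty\|\dot\psi\|^2$, whose constant is optimal. We also use the convexity of $\rho\mapsto\rho^{-\alpha/2}$. Applied to squared norms in any Euclidean space, it gives
\begin{equation}\label{eq:pair}
|y+z|^{-\alpha}-|y|^{-\alpha}+\alpha\frac{y\cdot z}{|y|^{\alpha+2}}\ge-\frac\alpha2\,\frac{|z|^2}{|y|^{\alpha+2}}\qquad(y\ne0).
\end{equation}

\begin{prop}\label{prop:const}
We have $\lambda\le\nu(b^K)\le\mu(b^K)\le\Lambda(b^K)$. If $b^K$ is minimal, then $\mu(b^K)=\lambda$. If $b^K$ does not span $\R^d$, or if $|K|\le d+1$, then $\nu(b^K)=\mu(b^K)=\Lambda(b^K)$.
\end{prop}

\begin{proof}
Write $b=b^K$. An infinitesimal rotation of $b$ is an eigenvector of $\nabla^2U_K(b)$ with eigenvalue $-\lambda$, so $\lambda\le\nu$. Expanding \eqref{eq:mu} to second order along an eigenvector, and using the optimality of Hardy's constant, gives $\nu\le\mu$.

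Next, $R_K(bt^\sigma,t^\sigma z)=t^{2\sigma-2}R_K(b,z)$. So, by Hardy's inequality, a bound $R_K(b,z)\ge-\frac c2\|z\|^2$ on $\X_K$ implies $\mu\le c$. Summing \eqref{eq:pair} over pairs gives this bound with $c=\Lambda$. If $b$ is minimal, then $U_K(b+z)\ge U_K(b)\|b\|^\alpha\|b+z\|^{-\alpha}$, and $\alpha U_K(b)=\lambda\|b\|^2$. Applying \eqref{eq:pair} in $\X_K$ then gives the bound with $c=\lambda$, as in \cite{PT,BPT}.

The form $Q$ is the sum, over the $d$ coordinates, of one form $Q_1$ on the $(|K|-1)$-dimensional space of scalar vectors with zero barycenter. Suppose a unit vector $n\in\R^d$ is orthogonal to all the $b_{ij}$. Then $Q$ attains its maximum at some $z$ with every $z_i$ parallel to $n$, and for such $z$ we have $\langle\nabla^2U_K(b)z,z\rangle=-Q(z)$. Hence $\nu\ge\Lambda$.

Finally, suppose $b$ spans $\R^d$ and $|K|\le d+1$. The coordinates of $b$ are then a basis of the scalar space. They are eigenvectors of $Q_1$ with eigenvalue $\lambda$, by the equation of central configurations. So $\Lambda=\lambda$.
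\end{proof}

\begin{prop}\label{prop:small}
There is $C$, depending only on the masses and on $d$, such that $\Lambda(b^K)\le C\alpha$ for all $\alpha\le1$, all clusters and all their central configurations.
\end{prop}

\begin{proof}
We need Shub's lemma \cite{Shub} uniformly in $\alpha$. Rescale $b^K$ to $y$ so that
\[
\sum_{j\in K\setminus\{i\}}m_j\frac{y_{ij}}{|y_{ij}|^{\alpha+2}}=y_i\qquad(i\in K),
\]
and let $\rho=\min|y_{ij}|$. Then $\Lambda\le\lambda\rho^{-\alpha-2}\sum_Km_i$ and $\lambda\le\alpha/2$. It suffices to bound $\rho$ from below.

Suppose $\rho\to0$ along a sequence of exponents and configurations. Passing to a subsequence, there is a set $J\subset K$ of diameter $O(\rho)$ that contains the closest pair, and whose distance to $K\setminus J$, divided by $\rho$, tends to infinity. Let $c_J$ be its barycenter. Multiply the $i$-th equation by $m_i(y_i-c_J)$ and sum over $J$. This gives
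\[
\sum_{i<j\in J}m_im_j|y_{ij}|^{-\alpha}=O(\rho^2)+\rho\cdot o(\rho^{-1-\alpha})=o(\rho^{-\alpha}),
\]
whereas the left side is at least $c\rho^{-\alpha}$.
\end{proof}

\subsection{Reference paths}
Write $\gamma(t)=at+t^\sigma s(\tau)$ with $\tau=\log t$, and put $\eta=(1-\sigma)(1+\alpha)=\sigma-1+\alpha>0$. By homogeneity, $t^{2-\sigma}(\ddot\gamma-\nabla U(\gamma))$ is the difference of the two sides of
\begin{equation}\label{eq:s}
s''+\kappa s'=\nabla W(s)+e^{-\eta\tau}\nabla\Ue\big(a+e^{-(1-\sigma)\tau}s\big).
\end{equation}

Fix a datum with $\nu\le1/4$, and let $H=\nabla^2V(b)$, which vanishes on $E$. On the eigenspace of $H$ with eigenvalue $-c$, the equation $\ddot z=t^{-2}Hz$ has the exponents $\frac12\pm\sqrt{\frac14-c}$. The space $F$ is the sum of the eigenspaces $F_1,\dots,F_l$ with $\lambda<c\le\frac14$. We order them so that their larger exponents satisfy $\sigma>p_1>\dots>p_l\ge\frac12$, and we set
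\[
\ell_j(t)=t^{p_j}\ \text{ if }p_j>\tfrac12,\qquad \ell_j(t)=t^{1/2}\log t\ \text{ if }p_j=\tfrac12 .
\]
For minimal configurations, approximate solutions of the following kind were constructed by Wu \cite{Wu1,Wu2}.

\begin{lem}\label{lem:ref}
For each $v=v_1+\dots+v_l\in F$ there is a finite sum
\[
r_v(t)=at+bt^\sigma+\sum_{\rho>0}t^{\sigma-\rho}P_\rho(\log t),
\]
with $\X$-valued polynomials $P_\rho$, such that $\nabla U(r_v)-\ddot r_v=O(t^{-3})$. The path $r_0$ is as described in Theorem \ref{thm:ex}. If $v_i=\tilde v_i$ for $i<j$, then
\begin{equation}\label{eq:diff}
r_v-r_{\tilde v}=\ell_j(t)\big(v_j-\tilde v_j+o(1)\big).
\end{equation}
\end{lem}

\begin{proof}
For $z=s-b$, equation \eqref{eq:s} reads
\[
z''+\kappa z'-(H+\lambda)z=G\big(z,e^{-\eta\tau},e^{-(1-\sigma)\tau}\big).
\]
Here $G$ is analytic near the origin, and each of its monomials is at least quadratic in $z$ or contains the second variable. Let $S$ be the additive semigroup generated by $\eta$, $1-\sigma$ and the numbers $\sigma-p_j$. It is a locally finite subset of $(0,\infty)$.

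Substitute $z=\sum_{\rho\in S}e^{-\rho\tau}P_\rho(\tau)$. The coefficient of $e^{-\rho\tau}$ on the right is a polynomial in $\tau$ that depends only on the $P_{\rho'}$ with $\rho'<\rho$. In each eigendirection of $H$, we thus get a scalar equation for $P_\rho$ with constant coefficients and polynomial right side. Take its unique polynomial solution divisible by $\tau^k$, where $k\in\{0,1,2\}$ is the multiplicity of $-\rho$ as a characteristic root. When $\rho=\sigma-p_j$, add the homogeneous solution $v_j$, or $\tau v_j$ if $p_j=\frac12$.

Keep the terms with $\rho\le2$. By Taylor's formula the error in \eqref{eq:s} is $O(e^{-2\tau})$, which gives the bound $O(t^{-3})$. The recursion gives \eqref{eq:diff}. If $v=0$, then $P_\rho=0$ for $\rho<\eta$, and the right side at $\rho=\eta$ is $\nabla\Ue(a)$. This vector lies in $E$, where $H=0$, and \eqref{eq:r0} follows. If also $a=0$, then $\Ue=0$ and all $P_\rho$ vanish.
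\end{proof}

\section{Existence of minimal expansive solutions}\label{s:ex}

\subsection{Coercivity}
Let $\mathcal D$ be the space of $\psi\in H^1((0,\infty);\X)$ that vanish on $(0,\frac12]$ and for large $t$. Write $\|\cdot\|_2$ for the norm of $L^2(0,\infty)$. To include the case $\Lambda=1/4$, we use the norm
\[
\|\psi\|_*^2=\int_0^\infty\|\dot\psi\|^2-\frac{\|\psi\|^2}{4t^2}\,\ud t=\int_0^\infty t\,\Big\|\frac{\ud}{\ud t}\frac{\psi}{\sqrt t}\Big\|^2\ud t .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pt}
\|\psi(t)\|^2\le t\log(2t)\,\|\psi\|_*^2\qquad(t\ge\tfrac12).
\end{equation}

\begin{prop}\label{prop:coer}
Let $(a,b)$ satisfy \eqref{eq:A}, and let $r=at+bt^\sigma+e$ with $\|e\|+t\|\dot e\|=O(t^{\sigma-\eps})$, $\eps>0$. There is $c>0$ such that, for every large $T$,
\[
\frac12\|\dot\psi\|_2^2+\int_T^\infty R(r,\psi)\,\ud t\ge c\|\psi\|_*^2-C_T\qquad\text{for all }\psi\in\mathcal D .
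\]
The constant $C_T$ can be omitted if $\psi$ vanishes on $(0,T]$.
\end{prop}

\begin{proof}
We may assume $\eps\le\alpha$. By \eqref{eq:pt}, the integral $\int_T^\infty t^{-2-\eps}\|\psi\|^2$ is at most $o(1)\|\psi\|_*^2$ as $T\to\infty$, so errors of this form can be absorbed. By \eqref{eq:pair}, the contribution of $\Ue$ to $R$ is at least $-Ct^{-2-\alpha}\|\psi\|^2$, which is such an error. The component of $\psi$ in $E$ enters the remaining terms only through its kinetic energy. It therefore suffices to prove the estimate for each cluster, with $c$ independent of $T$. We fix $K$ and omit the superscripts.

\smallskip
\noindent$\bullet$ \emph{Case $\Lambda(b)\le1/4$.} By \eqref{eq:pair},
\[
R_K(r,\psi)\ge-\big(\tfrac14+Ct^{-\eps}\big)\frac{\|\psi\|^2}{2t^2},
\]
and the estimate follows from the definition of $\|\cdot\|_*$.

\smallskip
\noindent$\bullet$ \emph{Case $\mu=\mu(b)<1/4$.} We transfer \eqref{eq:mu} from $bt^\sigma$ to $r$. Choose $\delta>0$ such that the closed ball of radius $3\delta$ about $b$ in $\X_K$ contains no collision. Let $\chi:\X_K\to[0,1]$ be smooth, with $\chi(z)=0$ for $\|z\|\le\delta$ and $\chi(z)=1$ for $\|z\|\ge2\delta$. For $\|y\|\le\delta$ and all $z$,
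\begin{equation}\label{eq:tr}
R_K(b+y,z)\ge R_K\big(b,z+\chi(z)y\big)-C\|y\|\,\|z\|^2 .
\end{equation}
For $\|z\|\le\delta$ this follows from a bound on $\nabla^3U_K$. For $\delta\le\|z\|\le2\delta$, the two remainders are smooth and differ by $O(\|y\|)$. For $\|z\|\ge2\delta$, they contain the same singular term $U_K(b+y+z)$, and the other terms differ by $O(\|y\|(1+\|z\|))$.

For $t\ge T$ set $\tilde\psi=\psi+\chi(t^{-\sigma}\psi)e$. By \eqref{eq:tr} and scaling,
\[
R_K(r,\psi)\ge R_K(bt^\sigma,\tilde\psi)-Ct^{-2-\eps}\|\psi\|^2 .
\]
Where $\chi\neq0$ we have $t^\sigma\le\|\psi\|/\delta$, so
\[
\|\dot{\tilde\psi}-\dot\psi\|\le Ct^{-\eps}\big(\|\dot\psi\|+\|\psi\|/t\big).
\]

On $[\frac12,T]$, first add to $\psi$ the affine function that goes from $0$ to $\tilde\psi(T)-\psi(T)$. Then add the perturbation given by Lemma \ref{lem:av}, and call the result $\tilde\psi$. We obtain
\[
\|\tilde\psi-\psi\|_{H^1(1/2,T)}\le C_T,\qquad \int_{1/2}^TU_K(bt^\sigma+\tilde\psi)\le C_T .
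\]
Hence $\int_{1/2}^TR_K(bt^\sigma,\tilde\psi)\le C_T(1+\|\dot\psi\|_2)$. Put $\tilde\psi=0$ on $(0,\frac12]$. Hardy's inequality gives $\|\dot{\tilde\psi}\|_2\le(1+CT^{-\eps})\|\dot\psi\|_2+C_T$. Applying \eqref{eq:mu} to $\tilde\psi$, we find
\[
\frac12\|\dot\psi\|_2^2+\int_T^\infty R_K(r,\psi)\ge\Big(\frac12-2\mu-CT^{-\eps}\Big)\|\dot\psi\|_2^2-C_T\big(1+\|\dot\psi\|_2\big).
\]
Since $\|\psi\|_*\le\|\dot\psi\|_2$, this proves the estimate. If $\psi$ vanishes on $(0,T]$, we take $\tilde\psi=0$ there, and no term with $C_T$ arises.
\end{proof}

\subsection{Construction of the rays}

\begin{prop}\label{prop:ex}
Let $(a,b)$ satisfy \eqref{eq:A}. For all $v\in F$ and $x\in\X$ there is a ray $\gamma$ of energy $\|a\|^2/2$ with $\gamma(1)=x$ and $\gamma-r_v=O(\sqrt{t\log t})$.
\end{prop}

\begin{proof}
Put $r=r_v$. Fix $T$ so large that Proposition \ref{prop:coer} holds and $r$ is collision-free on $[T,\infty)$. For $n>T$, let $\gamma_n$ be a minimizer on $[1,n]$ from $x$ to $r(n)$. Extend $\psi_n=\gamma_n-r$ to an element of $\mathcal D$, affinely on $[\frac12,1]$ and by zero elsewhere.

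Compare $\gamma_n$ with a fixed curve of finite action that joins $x$ to $r(T)$ and then follows $r$. Discard $\int_1^TU(\gamma_n)\ge0$ and integrate $\langle\dot r,\dot\psi_n\rangle$ by parts. This gives
\[
\frac12\|\dot\psi_n\|_2^2+\int_T^\infty R(r,\psi_n)\le C+\int_1^T\langle\ddot r,\psi_n\rangle-\int_T^\infty\langle\nabla U(r)-\ddot r,\psi_n\rangle ,
\]
with $C$ independent of $n$. By Lemma \ref{lem:ref} and \eqref{eq:pt}, the right side is at most $C(1+\|\psi_n\|_*)$. Proposition \ref{prop:coer} then bounds $\|\psi_n\|_*$, so that
\[
\|\gamma_n(t)-r(t)\|\le C\sqrt{t\log(2t)}\qquad(1\le t\le n).
\]
By \eqref{eq:camp}, the $\gamma_n$ are bounded in $H^1_{\rm loc}([1,\infty))$. Lemma \ref{lem:comp} provides a limiting minimizer with the same bound, and it is a ray by Proposition \ref{prop:ray}.
\end{proof}

\section{Asymptotic estimates}\label{s:as}

\subsection{The distance from the reference path}

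\begin{lem}\label{lem:lin}
Assume $\nu\le1/4$. Let $\gamma=at+bt^\sigma+O(t^{\sigma-\eps})$ be a solution, with $\eps>0$, and let $v\in F$. Then either $\gamma-r_v=O(t^\theta)$, or $\gamma-r_v=\ell_j(t)(w+o(1))$ for some $j$ and some nonzero $w\in F_j$.
\end{lem}

\begin{proof}
Put $\psi=\gamma-r_v$. After decreasing $\eps$, we have $\nabla^2U=t^{-2}(H+O(t^{-\eps}))$ on the segment from $r_v(t)$ to $\gamma(t)$. Hence
\[
\ddot\psi-t^{-2}H\psi=O\big(t^{-2-\eps}\|\psi\|+t^{-3}\big).
\]
Let $p=\inf\{q:\psi=O(t^q)\}$, so $p<\sigma$. If $p<0$ we are done. Otherwise the right side is $O(t^{q-2})$ for some $q<p$ that is not an exponent of $\ddot z=t^{-2}Hz$. Variation of constants in each eigendirection gives $\psi=z+O(t^q)$, where $z$ solves this homogeneous equation. So $z$ has growth exponent $p$. The modes that are $o(t^\sigma)$ but not $O(t^\theta)$ are exactly the functions $\ell_j(t)w$ with $0\ne w\in F_j$. The conclusion follows.
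\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex} and of Theorem \ref{thm:bus}(2)]
Take the ray of Proposition \ref{prop:ex}. It is a collision-free solution for $t>1$ by Theorem \ref{thm:M}. The bound $O(\sqrt{t\log t})$ excludes the second alternative in Lemma \ref{lem:lin}.
\end{proof}

\subsection{Convergence to a limit shape}
The following argument is that of Haraux and Jendoubi \cite{HJ}, and of Chill and Jendoubi \cite{CJ}, for damped gradient systems. It rests on the inequality of \L ojasiewicz \cite{Loj}: near a critical point $b$ of an analytic function $W$, one has $|W(s)-W(b)|^q\le C\|\nabla W(s)\|$ for some $q\in[\frac12,1)$.

\begin{lem}\label{lem:loj}
Let $s$ solve \eqref{eq:s} and remain in a compact subset of $\{V<\infty\}$ for large $\tau$. Then $s$ converges to a critical point $b$ of $W$. If $b$ is tame, then $\|s-b\|+\|s'\|=O(e^{-\eps\tau})$ for some $\eps>0$.
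\end{lem}

\begin{proof}
The last term of \eqref{eq:s} is $O(e^{-\eta\tau})$. Since $\kappa>0$, both $s'$ and $s''$ are bounded. Put
\[
\mathcal L=\tfrac12\|s'\|^2-W(s)-\delta\langle\nabla W(s),s'\rangle+Me^{-2\eta\tau},\qquad
D^2=\|s'\|^2+\|\nabla W(s)\|^2+e^{-2\eta\tau}.
\]
Differentiating, we get
\[
\mathcal L'\le-(\kappa-C\delta)\|s'\|^2-\delta\|\nabla W\|^2+C\delta\|s'\|\|\nabla W\|+Ce^{-\eta\tau}\big(\|s'\|+\|\nabla W\|\big)-2\eta Me^{-2\eta\tau}.
\]
For $\delta$ small and then $M$ large, this gives $\mathcal L'\le-cD^2$. So $\mathcal L$ decreases to a finite limit $-W_\infty$. The function $D^2$ is integrable and has bounded derivative, so $D\to0$. All limit points of $s$ are therefore critical points of $W$ at the level $W_\infty$. Moreover,
\begin{equation}\label{eq:L}
0<\mathcal L+W_\infty\le W_\infty-W(s)+CD^2 .
\end{equation}
Cover the compact set of limit points by finitely many \L ojasiewicz neighborhoods. Then $(\mathcal L+W_\infty)^q\le CD$ for large $\tau$ and some $q\in[\frac12,1)$. Consequently
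\[
\int_\tau^\infty D\le C\big(\mathcal L(\tau)+W_\infty\big)^{1-q},
\]
and $s$ converges to some $b$.

If $b$ is tame, then $W(b)-W(s)\le C\|\nabla W(s)\|^2$ near $b$. It is enough to check this on $E$ and on each $\X_K$. At a local minimum the left side is nonpositive. In the nondegenerate case it is at most quadratic in the distance to the orbit, while $\|\nabla W\|$ is comparable to that distance. By \eqref{eq:L}, $\mathcal L+W_\infty\le CD^2\le-C\mathcal L'$. So $\mathcal L+W_\infty$ and $s-b$ decay exponentially, and by \eqref{eq:s} so does $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\gamma$ be a ray. Proposition \ref{prop:ray} gives $a$ and identifies the energy. By \eqref{eq:dy}, the curves
\[
z_T(t)=T^{-\sigma}\big(\gamma(Tt)-aTt\big)
\]
are bounded in $H^1_{\rm loc}(0,\infty)$ as $T\to\infty$. They are minimizers for the potentials $V(z)+\Ue(T^{1-\sigma}at+z)$, and the last term tends to zero uniformly on compact sets. By Lemma \ref{lem:comp}, every limit point is a minimizer for $V$ along which $V$ is finite. Hence $s(\tau)=z_{e^\tau}(1)$ eventually stays in a compact subset of $\{V<\infty\}$.

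By Lemma \ref{lem:loj}, $s$ converges to a critical point $b$ of $W$, so $\gamma$ has datum $(a,b)$. Then $z_T\to bt^\sigma$, which is therefore a minimizer for $V$. This means that $\mu(b^K)\le1/4$ for each cluster.
\end{proof}

Corollary \ref{cor} follows from Theorems \ref{thm:ex} and \ref{thm:nec}, together with Propositions \ref{prop:const} and \ref{prop:small}.

\section{Busemann functions}\label{s:bus}

The limit defining $u=u_\gamma$ exists, because by the triangle inequality the expression is nonincreasing and bounded below. Also $u(x)-u(y)\le\phi_h(x,y)$. So the \emph{defect}
\[
\A(\omega)+h(q-p)+u(\omega(q))-u(\omega(p))
\]
of a curve $\omega$ on $[p,q]$ is nonnegative, and it is additive under concatenation. A curve \emph{calibrates} $u$ if its compact arcs have zero defect. The ray $\gamma$ calibrates $u_\gamma$. Calibrating curves are minimizers, so Theorem \ref{thm:M} and uniqueness for \eqref{eq:N} give the following fact.
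\begin{equation}\label{eq:glue}
\text{A concatenation of two curves calibrating $u$ is a single solution of \eqref{eq:N}.}
\end{equation}

\begin{lem}\label{lem:same}
If $\gamma,\tilde\gamma$ are rays of energy $h$ and $\tilde\gamma-\gamma=O(\sqrt t)$, then $u_{\tilde\gamma}-u_\gamma$ is constant.
\end{lem}

\begin{proof}
Put $\psi=\tilde\gamma-\gamma$. By Theorem \ref{thm:nec}, the mutual distances along $\gamma$ are at least $ct^\sigma$ for large $t$. So $\nabla^3U=O(t^{-2-\sigma})$ on the segment from $\gamma(t)$ to $\tilde\gamma(t)$. Let $\chi$ vanish outside $[T,T^3]$, equal $1$ at $T^2$, and be affine in $\log t$ on the two intervals in between. Then
\begin{gather*}
\int\Big\|\frac{\ud}{\ud t}(\chi\psi)\Big\|^2=\int\dot\chi^2\|\psi\|^2-\chi^2\langle\ddot\psi,\psi\rangle,\\
R(\gamma,\chi\psi)=\tfrac12\chi^2\langle\ddot\psi,\psi\rangle+O\big(t^{-2-\sigma}\|\psi\|^3\big).
\end{gather*}
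By \eqref{eq:exc},
\[
\A(\gamma+\chi\psi)-\A(\gamma)\le\frac C{\log T}+CT^{\frac12-\sigma}=:\eps_T\longrightarrow0 .
\]
For $y_1=\gamma(T)$, $y_2=\tilde\gamma(T^2)$ and $y_3=\gamma(T^3)$, this gives $\phi_h(y_1,y_2)+\phi_h(y_2,y_3)\le\phi_h(y_1,y_3)+\eps_T$. Hence, for every $x$,
\[
\phi_h(x,y_3)-\phi_h(y_1,y_3)-\eps_T\le\phi_h(x,y_2)-\phi_h(y_1,y_2)\le\phi_h(x,y_1).
\]
After subtracting $\phi_h(\gamma(1),y_1)$, both outer terms tend to $u_\gamma(x)$. Thus $\phi_h(x,\tilde\gamma(T^2))-c_T\to u_\gamma(x)$, with constants $c_T$ independent of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bus}]
(1) Let $\gamma$ be a solution with datum $(a,b)$. By Lemma \ref{lem:loj}, Proposition \ref{prop:coer} applies with $r=\gamma$. By \eqref{eq:exc}, $\gamma$ is then a minimizer on some $[T,\infty)$, hence a ray there.

Apply Lemma \ref{lem:lin} with $v=0$. If the second alternative occurs, replace $v$ by $v+w$. By \eqref{eq:diff} the new difference is $o(\ell_j)$, so the index $j$ increases when we repeat this step. After at most $l$ steps, $\gamma-r_v=O(t^\theta)$. Since $\theta\le1/2$, uniqueness of $v$ follows from \eqref{eq:diff}.

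Part (2) was proved in Section \ref{s:as}.

(3) If the rays have the same $(a,b,v)$, apply Lemma \ref{lem:same}. Conversely, suppose $u_{\tilde\gamma}-u_\gamma$ is constant. By (2) there is a ray $\hat\gamma$ with $\hat\gamma(1)=\tilde\gamma(2)$ and with the same $(a,b,v)$ as $\gamma$. It calibrates $u_\gamma$ by Lemma \ref{lem:same}, and so does $\tilde\gamma|_{[1,2]}$. By \eqref{eq:glue}, $\tilde\gamma(t+1)=\hat\gamma(t)$ for $t\ge1$. Velocities are bounded for large $t$, so $\tilde\gamma=\hat\gamma+O(1)=r_v+O(t^\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Two-body and equilateral configurations are minimal. The only other central configurations are collinear. At such a $b$, the Hessian of $W$ is $(\alpha+1)Q_1+\lambda>0$ along the line, and $\lambda-Q_1$ in each of the $d-1$ normal directions. The eigenvalues of $Q_1$ are $\lambda$, which accounts for the rotations, and $\Lambda$. We have $\Lambda>\lambda$, since $Q_1=\lambda\|\cdot\|^2$ would force the three mutual distances to be equal. So $b$ is tame and $\dim F=d-1$. Now apply Theorem \ref{thm:nec}, Corollary \ref{cor} and Theorem \ref{thm:bus}.
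\end{proof}

\section{The critical value}\label{s:crit}

In this section $a=0$, so that $V=U$ and $h=0$.

\begin{proof}[Proof of Theorem \ref{thm:crit}(1)]
By Theorems \ref{thm:ex} and \ref{thm:nec}, it suffices to assume $\mu(b)=1/4$ and to find a point from which no ray has datum $(0,b)$.

By \eqref{eq:join}, $\phi_0(x,y)\le C\|x-y\|^{1-\alpha/2}$. So $bt^\sigma$ is a ray on $[0,\infty)$, and its Busemann function $u$ is continuous. Normalized by $u(0)=0$, it is homogeneous of degree $1-\alpha/2$, as $\phi_0$ is. Hence the rescaling $y\mapsto T^{-\sigma}y(T\,\cdot)$ preserves calibrating curves.

\smallskip
\emph{Step 1. A second calibrating curve from the origin.} Take $\mu_n\uparrow1/4$ with $\mu_n>\lambda$, and compactly supported $\psi_n$ with
\begin{equation}\label{eq:neg}
\int_0^\infty2\mu_n\|\dot\psi_n\|^2+R(bt^\sigma,\psi_n)\,\ud t<0 .
\end{equation}
Since $b$ is a local minimum of $W$, there is $\delta>0$ with $R(b,z)\ge-\frac\lambda2\|z\|^2$ for $\|z\|\le\delta$. By Hardy's inequality, $\|\psi_n(t)\|>\delta t^\sigma$ for some $t$. After rescaling, we may assume that $\|\psi_n(1)\|=\delta$ and $\|\psi_n(t)\|\le\delta t^\sigma$ for $t\ge1$.

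Then $\int_1^\infty R\ge-2\lambda\|\dot\psi_n\|_2^2$. On $(0,1)$ we use
\[
R\ge-Ct^{2\sigma-2}-Ct^{\sigma-2}\|\psi_n\|,\qquad \|\psi_n(t)\|\le\sqrt t\,\|\dot\psi_n\|_2 .
\]
Now \eqref{eq:neg} gives $2(\mu_n-\lambda)\|\dot\psi_n\|_2^2\le C(1+\|\dot\psi_n\|_2)$, so $\|\dot\psi_n\|_2$ is bounded. By \eqref{eq:exc} and \eqref{eq:neg}, the total defect of $bt^\sigma+\psi_n$ is at most $(\frac12-2\mu_n)\|\dot\psi_n\|_2^2$, which tends to zero. By lower semicontinuity, a subsequence converges to a curve $y$ that calibrates $u$ on $[0,\infty)$, with
\[
y(0)=0,\qquad\|y(1)-b\|=\delta,\qquad y-bt^\sigma=O(\sqrt t).
\]

\emph{Step 2. Blow-up at the origin.} We have
\[
\frac{\|y(t)\|^2}{2t}\le\A(y|_{[0,t]})=\phi_0(0,y(t))\le C\|y(t)\|^{1-\alpha/2}.
\]
Thus $\|y(t)\|\le Ct^\sigma$ and $\A(y|_{[0,t]})\le Ct^\kappa$. The rescalings of $y$ are therefore bounded in $H^1_{\rm loc}([0,\infty))$. Their limits calibrate $u$, so they are collision-free for $t>0$. It follows that $s(\tau)=e^{-\sigma\tau}y(e^\tau)$ stays in a compact subset of $\Omega$ for all $\tau\in\R$.

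The curve $s$ is a nonconstant solution of $s''+\kappa s'=\nabla W(s)$, with $s'$ and $s''$ bounded. The function $\frac12\|s'\|^2-W(s)$ is bounded and has derivative $-\kappa\|s'\|^2$. So $s'\to0$ as $\tau\to\pm\infty$, and any limit point $b'$ of $s$ at $-\infty$ satisfies $W(b')<W(b)$. The curve $b't^\sigma$ is a limit of rescalings of $y$, so it calibrates $u$.

\smallskip
\emph{Step 3. Conclusion.} Suppose a ray $\gamma$ with $\gamma(1)=b'$ has datum $(0,b)$. Here $b$ is tame, $\nu=\lambda$ and $F=\{0\}$. Lemmas \ref{lem:loj} and \ref{lem:lin} give $\gamma-bt^\sigma=O(t^{1-\sigma})$, so $\gamma$ calibrates $u$ by Lemma \ref{lem:same}. By \eqref{eq:glue}, $\gamma(t)=b't^\sigma$. This contradicts $b'\ne b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(2)]
Identify $\R^2$ with $\mathbb C$ and put $\omega=e^{2\pi i/3}$. Let $\hat b$ have the unit masses at $\omega^k$, $k=0,1,2$, and the mass $m$ at $0$. We indicate the dependence on $\alpha\in(0,2]$ by a subscript. Then $\nabla U_\alpha(\hat b)=-\alpha L\hat b$, where $L=m+3^{-\alpha/2}$. The normalized configuration $b_\alpha$ is a multiple of $\hat b$. After scaling, $W$ near $b_\alpha$ is a positive multiple of
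\[
G_\alpha=k_\alpha U_\alpha+\frac\lambda2\|\cdot\|^2,\qquad k_\alpha=\frac{\lambda}{\alpha L},
\]
near $\hat b$.

\smallskip
\emph{Step 1. $b_\alpha$ is a local minimum.} The dilation and the rotation of $\hat b$ are eigenvectors of $\nabla^2G_\alpha(\hat b)$, with positive and zero eigenvalue respectively. Their orthogonal complement consists of the displacements that move the $k$-th vertex by $\frac{m}{m+3}\xi+\omega^{2k}\zeta$ and the center by $-\frac3{m+3}\xi$, where $\xi,\zeta\in\mathbb C$. The Hessian of $|y|^{-\alpha}/\alpha$ at $y=\rho n$, $|n|=1$, is
\[
w\mapsto\rho^{-\alpha-2}\Big(\frac\alpha2|w|^2+\frac{\alpha+2}2\operatorname{Re}(\bar n^2w^2)\Big).
\]
Summing over the six pairs, the Hessian of $G_\alpha$ on this complement is $3\alpha k_\alpha$ times
\[
m\Big(\frac\alpha2+\frac L{m+3}\Big)|\xi|^2+\frac{\alpha+2}2L|\zeta|^2+m(\alpha+2)\operatorname{Re}(\xi\zeta).
\]
This form is positive definite if $L\big(\alpha+\frac{2L}{m+3}\big)>m(\alpha+2)$. As $L\ge m+\frac13$, it suffices that $(m+\frac13)^2>m(m+3)$, that is, $m<1/21$.

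\smallskip
\emph{Step 2. The two ends of the range.} The substitution $\psi=t^\sigma z(\kappa\log t)$, followed by scaling, turns \eqref{eq:mu} into
\begin{equation}\label{eq:log}
\int_\R e^\tau\Big[2\mu\big(\kappa^2\|z'\|^2+\lambda\|z\|^2\big)+k_\alpha R_\alpha(\hat b,z)\Big]\ud\tau\ge0
\end{equation}
for all compactly supported $z\in H^1(\R;\X)$. For $\mu=1/4$, the bracket equals $\frac12\kappa^2\|z'\|^2+G_\alpha(\hat b+z)-G_\alpha(\hat b)$.

The minimum of $G_2$ over the multiples of a configuration $y$ is an increasing function of
\[
\Big(\sum_{i<j}m_im_j|y_{ij}|^2\Big)\,U_2(y).
\]
At $\hat b$ this product is $(9+3m)(1+3m)$. Moving the small mass to $-1$ and recentering gives the smaller value $(9+6m)(1+\frac94m)$. So $G_2(y)<G_2(\hat b)$ for some $y\in\Omega$.

Since $\Omega$ is connected, we can choose a smooth loop $\hat b+z$ in $\Omega$ that goes quickly to $y$, stays there for unit time, and returns quickly, so that $\int e^\tau(G_2(\hat b+z)-G_2(\hat b))<0$. As $\alpha\to2$ we have $\kappa\to0$. Hence $\mu(b_\alpha)>1/4$ for $\alpha$ close to $2$. On the other hand, $\mu(b_\alpha)<1/4$ for small $\alpha$, by Proposition \ref{prop:small}.

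\smallskip
\emph{Step 3. The crossing.} Let $\beta$ be the supremum of the $\alpha$ such that $\mu(b_{\alpha'})\le1/4$ for all $\alpha'\le\alpha$. By Step 2, $0<\beta<2$. Let $\alpha\uparrow\beta$ in \eqref{eq:log}, with $\mu=1/4$ and a fixed $z$ whose integral at $\beta$ is finite. Since $\rho^{-\alpha}\le1+\rho^{-\beta}$, dominated convergence gives $\mu(b_\beta)\le1/4$.

As $\alpha\downarrow\beta$ we have, uniformly in $z$,
\[
R_\alpha(\hat b,z)\ge R_\beta(\hat b,z)-o(1)\|z\|^2 .
\]
Near $z=0$ this follows from the convergence of the Hessians. Away from $z=0$ it follows from $\sup_{\rho>0}(\rho^{-\beta}-\rho^{-\alpha})\to0$ and the convergence of the affine terms. The coefficients $\kappa,\lambda,k_\alpha$ are positive and continuous at $\beta$. So if $\mu(b_\beta)<1/4$, then \eqref{eq:log} holds with $\mu=1/4$ for all $\alpha$ slightly larger than $\beta$. This contradicts the definition of $\beta$. Therefore $\mu(b_\beta)=1/4$.
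\end{proof}

\end{document}
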